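# Harmonic functions on multiplicative graphs by deletion of rows and columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that certain product formulas define harmonic functions on the Young, Jack, Kingman and Schur graphs, and that these functions come from multiplicative functionals on algebras of interpolation polynomials. We give a short proof of both claims. Harmonicity is an identity of degree one in a parameter, and at two values of that parameter it reduces to the same identity for a diagram with a row or a column deleted. Multiplicativity then follows from harmonicity.

**Contents**

§0. Introduction
§1. The general formalism
§2. The Young graph
§3. The Jack graph
§4. The Kingman graph
§5. The Schur graph
References

## §0. Introduction

Write $\lambda\searrow\mu$ if the Young diagram $\lambda$ is $\mu$ with one box added. These pairs are the edges of the *Young graph* $\mathbb Y$. A function $\varphi$ on $\mathbb Y$ is *harmonic* if

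$$\varphi(\mu)=\sum_{\lambda\searrow\mu}\varphi(\lambda)\qquad\text{for all }\mu. \tag{0.1}$$

Harmonic analysis on the infinite symmetric group led Kerov, Olshanski and Vershik [KOV] to a family $\varphi_{zz'}$ of solutions of (0.1), given by a product over the boxes of $\mu$. Kerov [Ke2] extended it to the graph with Jack edge multiplicities, and Borodin [B] found an analog for strict partitions. Pitman's partition structures [Pi] give a fourth family.

The main result of Borodin and Olshanski [BO] consists of their Theorems 2.1, 3.1, 4.1 and 5.1, whose numbering is kept here. It makes two claims about each family. The first is that the product formula is harmonic. The second is that, up to a normalization depending only on $|\mu|$, it is the value of a *multiplicative* functional on the interpolation polynomial indexed by $\mu$.

In [BO] the first claim is derived from the second, which is proved by evaluating the interpolation polynomials. In the Jack case this takes Okounkov's tableau formula [Ok2] and the formula for $P_\mu(1,\dots,1)$. In the Schur case it takes Gauss's summation formula, recurrences for two-row functions and two Pfaffian identities.

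The simplest self-contained proof of the first claim that we know for the Jack graph is Kerov's [Ke2]. He encodes $\mu$ by interlacing sequences and telescopes the hook products block by block. He then recognizes the results as residues of a rational function, expands that function at infinity, and identifies a coefficient with the area of $\mu$. Another route uses $\mathfrak{sl}(2)$ commutation relations together with the hook formula for dimensions [Ok3], [Pe3].

We reverse the logic of [BO] and use two observations.

- The harmonicity relation has degree one in $z$. At one value of $z$ it becomes, term by term, the relation for $\mu$ without its first column. At another it becomes the relation for $\mu$ without its first row. Each comparison involves a single hook, and two values determine a polynomial of degree one.
- For special parameters the product formula is supported inside a rectangle or a staircase. The harmonicity recursion then forces the functional to be evaluation at that diagram. So no formula for the interpolation polynomials is needed.

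The proof of the first claim uses only the definitions. The proof of the second uses, in addition, only the defining properties of the interpolation polynomials that occur in its statement.

Several ingredients are borrowed. Polynomial extrapolation from special evaluation points, including the staircases, is the idea of [BO]. Lemma 1.1 is Okounkov's, and the computation in §4 is the usual one for Pitman's partitions. An induction that discards a first row or column also occurs in the analysis of the hook walk [GNW1], [GNW2]. To our knowledge, the two-value induction and this deduction of the second claim from the first are new.

The passage from harmonicity to multiplicativity is carried out once, in §1, and §§2–5 treat the four graphs. The Young graph is a special case of the Jack graph, but it shows the argument most clearly. The Poisson representation and the Selberg-type integrals of [BO, §§6–7] are separate results and are not considered.

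## §1. The general formalism

We use the setting of [BO, §1], with complex scalars.

- $\mathbb G$ is a graded graph with finite levels, and $|\mu|$ is the level of $\mu$. Levels $0$ and $1$ consist of single vertices $\varnothing$ and $(1)$. Each edge $\lambda\searrow\mu$ has a multiplicity $\varkappa(\mu,\lambda)>0$.
- $A$ is a graded commutative algebra with a homogeneous basis $\{\mathcal P_\mu\}$ such that $\deg\mathcal P_\mu=|\mu|$, $\mathcal P_\varnothing=1$, and $\mathcal P_{(1)}\mathcal P_\mu=\sum_{\lambda\searrow\mu}\varkappa(\mu,\lambda)\mathcal P_\lambda$.
- $A^*$ is a filtered algebra of functions on $\mathbb G$ with $\operatorname{gr}A^*=A$. It contains *interpolation polynomials* $\mathcal P^*_\mu$ with highest terms $\mathcal P_\mu$, which therefore form a basis. They satisfy $\mathcal P^*_{(1)}(\nu)=|\nu|$ and

$$\mathcal P^*_\mu(\mu)\ne0,\qquad \mathcal P^*_\mu(\nu)=0\quad\text{if }|\nu|\le|\mu|,\ \nu\ne\mu. \tag{1.1}$$

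Throughout, $n=|\mu|$ and $(t)_n=t(t+1)\cdots(t+n-1)$. A function $\varphi$ is *harmonic* on $\mathbb G$ if $\varphi(\mu)=\sum_{\lambda\searrow\mu}\varkappa(\mu,\lambda)\varphi(\lambda)$ for all $\mu$.

All four families have the form $\varphi(\mu)=F(\mu)/(t)_n$ with $F(\varnothing)=1$. For $t\ne0,-1,-2,\dots$, harmonicity of $\varphi$ is equivalent to

$$\sum_{\lambda\searrow\mu}\varkappa(\mu,\lambda)F(\lambda)=(t+n)F(\mu)\qquad\text{for all }\mu. \tag{1.2}$$

This relation makes sense for every $t\in\mathbb C$. Attach to $F$ the linear functional

$$\pi:A^*\to\mathbb C,\qquad \pi(\mathcal P^*_\mu)=(-1)^nF(\mu). \tag{1.3}$$

Taking $\mu=\varnothing$ in (1.2) gives $t=-\pi(\mathcal P^*_{(1)})$. Thus the assertion that $\varphi$ fits into the scheme of [BO, Proposition 1.3] means that $\pi$ is multiplicative and that the following Pieri rule holds. We include its short proof.

**Lemma 1.1** (Okounkov [Ok1]; see also [OO2, §5]). *For every vertex $\mu$,*

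$$(\mathcal P^*_{(1)}-n)\,\mathcal P^*_\mu=\sum_{\lambda\searrow\mu}\varkappa(\mu,\lambda)\,\mathcal P^*_\lambda. \tag{1.4}$$

*Proof.* The highest terms agree, so the difference of the two sides is $f=\sum_{|\rho|\le n}c_\rho\mathcal P^*_\rho$. Both sides vanish on all levels $\le n$. If $f\ne0$, choose $\rho$ of least level with $c_\rho\ne0$. Then $f(\rho)=c_\rho\mathcal P^*_\rho(\rho)\ne0$, a contradiction. ∎

Say that a solution $F$ of (1.2) *terminates at* the vertex $\nu$ if $t=-|\nu|$ and $F(\mu)=0$ whenever $|\mu|\ge|\nu|$ and $\mu\ne\nu$.

**Proposition 1.2.** *Let $F_u$, $u\in\mathbb C^d$, be solutions of (1.2) with $t=t(u)$, such that $F_u(\varnothing)=1$ and each $F_u(\mu)$ is a polynomial in $u$. Suppose that $F_u$ terminates for a Zariski dense set of $u$. Then the functional $\pi_u$ given by (1.3) is multiplicative for every $u$.*

*Proof.* Let $F_u$ terminate at $\nu$. Put $N=|\nu|$ and $G(\mu)=(-1)^n\mathcal P^*_\mu(\nu)$. By (1.4) and (1.1), $G$ also solves (1.2) with $t=-N$ and terminates at $\nu$, and $G(\nu)\ne0$. Hence $F_u-CG$ vanishes on all levels $\ge N$ for a suitable constant $C$.

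Since $t+n\ne0$ for $n<N$, relation (1.2) shows that $F_u-CG$ vanishes on the levels $N-1,N-2,\dots,0$ in turn. Its value at $\varnothing$ gives $C=1$. So $\pi_u$ is evaluation at $\nu$, which is multiplicative.

For fixed $f,g\in A^*$, the expression $\pi_u(fg)-\pi_u(f)\pi_u(g)$ is a polynomial in $u$. It vanishes on a Zariski dense set, hence everywhere. ∎

The recursion used here is the one that expresses skew dimensions through interpolation polynomials in [OO2, §5].

For each graph it remains to prove (1.2) and to point out the terminating parameters.

## §2. The Young graph

Here $\varkappa\equiv1$ and the $\mathcal P_\mu$ are the Schur functions. The algebra $A^*=\Lambda^*$ consists of the shifted symmetric functions, and the $\mathcal P^*_\mu$ are the shifted Schur functions $s^*_\mu$ of [OO1]. They have the properties listed in §1.

A box $b=(i,j)$ has content $c(b)=j-i$. If $b\in\mu$, it has arm $a(b)=\mu_i-j$, leg $l(b)=\mu'_j-i$ and hook length $h(b)=a(b)+l(b)+1$, where $\mu'$ is the transpose of $\mu$.

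**Theorem 2.1.** *For $z,z'\in\mathbb C$ put $t=zz'$ and*

$$F_{zz'}(\mu)=\prod_{b\in\mu}\frac{(z+c(b))(z'+c(b))}{h(b)}. \tag{2.1}$$

*If $t\ne0,-1,-2,\dots$, then $\varphi_{zz'}(\mu)=F_{zz'}(\mu)/(t)_n$ is harmonic on $\mathbb Y$. For all $z,z'$, the functional $s^*_\mu\mapsto(-1)^nF_{zz'}(\mu)$ on $\Lambda^*$ is multiplicative.*

The first claim goes back to [KOV]. Besides the proofs described in §0, there is a direct one by Borodin in the appendix to [Ol]. An unpublished one by Postnikov is mentioned in [BO].

Let $s$ be a box that can be added to $\mu$. Adding it lengthens by one the hooks of the boxes to its left and above it, and changes no other hook. Therefore

$$F_{zz'}(\mu\cup s)=F_{zz'}(\mu)\,p_\mu(s)\,(z+c(s))(z'+c(s)),\qquad p_\mu(s)=\prod_b\frac{h(b)}{h(b)+1}. \tag{2.2}$$

Here $b$ runs over the boxes of $\mu$ in the row or column of $s$, and hooks are taken in $\mu$. Summing over the addable boxes, put

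$$S_\mu(z,z')=\sum_s p_\mu(s)\,(z+c(s))(z'+c(s)).$$

**Proposition 2.2.** $S_\mu(z,z')=zz'+n$.

*Proof.* We use induction on $n$, the case $\mu=\varnothing$ being trivial. Let $\mu$ have $\ell\ge1$ rows and $m\ge1$ columns. Both sides have degree at most one in $z$, so it suffices to compare them at $z=\ell$ and $z=-m$. Note that deleting the first column or the first row leaves the arms and legs of all remaining boxes unchanged.

*The value $z=\ell$.* Let $\bar\mu$ be $\mu$ without its first column. For either diagram, the only possible addable box below row $\ell$ is $(\ell+1,1)$, and its term vanishes at $z=\ell$. The addable boxes of $\mu$ and $\bar\mu$ in rows $1,\dots,\ell$ correspond bijectively by $s=(i,j)\mapsto\bar s=(i,j-1)$, with $c(\bar s)=c(s)-1$.

The product $p_\mu(s)$ consists of the factors of $p_{\bar\mu}(\bar s)$ and one more, from the box $(i,1)$. That box has hook length $(j-2)+(\ell-i)+1=\ell+c(\bar s)$. Hence

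$$p_\mu(s)\,(\ell+c(s))=p_{\bar\mu}(\bar s)\,(\ell+c(\bar s)).$$

Multiply by $z'+c(s)=z'+1+c(\bar s)$ and sum:

$$S_\mu(\ell,z')=S_{\bar\mu}(\ell,z'+1)=\ell(z'+1)+(n-\ell)=\ell z'+n.$$

*The value $z=-m$.* Now let $\bar\mu$ be $\mu$ without its first row. For either diagram, the only possible addable box beyond column $m$ is $(1,m+1)$, and its term vanishes. The other addable boxes correspond by $s=(i,j)\mapsto\bar s=(i-1,j)$, with $c(\bar s)=c(s)+1$.

The extra factor comes from the box $(1,j)$, of hook length $m-c(\bar s)$. Hence $p_\mu(s)(c(s)-m)=p_{\bar\mu}(\bar s)(c(\bar s)-m)$, and

$$S_\mu(-m,z')=S_{\bar\mu}(-m,z'-1)=-m(z'-1)+(n-m)=-mz'+n.\qquad∎$$

*Proof of Theorem 2.1.* Formula (2.2) and Proposition 2.2 give (1.2), which is the first claim.

Let $(z,z')=(k,-m)$ with $k,m$ positive integers. Then $t=-km$, and $F_{zz'}(\mu)=0$ if $\mu$ contains $(k+1,1)$ or $(1,m+1)$. So $F_{zz'}$ terminates at the rectangle $(m^k)$. These parameters are Zariski dense in $\mathbb C^2$, and Proposition 1.2 gives the second claim. ∎

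## §3. The Jack graph

Fix $\theta>0$. The Jack graph $\mathbb J(\theta)$ is the Young graph with the multiplicities

$$\varkappa_\theta(\mu,\mu\cup s)=\prod_{b\text{ above }s}\frac{(a+\theta l+2\theta)(a+\theta l+1)}{(a+\theta l+\theta)(a+\theta l+\theta+1)}, \tag{3.1}$$

where $a=a(b)$ and $l=l(b)$ are taken in $\mu$. These are the Pieri coefficients of the Jack functions $P_\mu$ [M, VI.6, VI.10].

The algebra $A^*=\Lambda^\theta$ consists of the stable sequences of polynomials of bounded degree that are symmetric in the variables $x_i-\theta i$. The $\mathcal P^*_\mu$ are the shifted Jack functions $P^*_\mu$. That they exist, satisfy (1.1) and have highest terms $P_\mu$ is due to Sahi [S] and Knop–Sahi [KS]; see [OO2, §2].

In this section the content of $b=(i,j)$ is $c(b)=(j-1)-\theta(i-1)$.

**Theorem 3.1.** *For $z,z'\in\mathbb C$ put $t=zz'/\theta$ and*

$$F_{zz'}(\mu)=\prod_{b\in\mu}\frac{(z+c(b))(z'+c(b))}{a(b)+\theta l(b)+\theta}. \tag{3.2}$$

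*If $t\ne0,-1,-2,\dots$, then $\varphi_{zz'}(\mu)=F_{zz'}(\mu)/(t)_n$ is harmonic on $\mathbb J(\theta)$. For all $z,z'$, the functional $P^*_\mu\mapsto(-1)^nF_{zz'}(\mu)$ on $\Lambda^\theta$ is multiplicative.*

The first claim is Kerov's [Ke2], as is its reformulation in Proposition 3.2 below.

When $s$ is added, the denominators in (3.2) increase by $1$ to the left of $s$ and by $\theta$ above $s$. The box $s$ itself has denominator $\theta$. Combining this with (3.1) gives

$$\varkappa_\theta(\mu,\mu\cup s)\,F_{zz'}(\mu\cup s)=\theta^{-1}F_{zz'}(\mu)\,p_\mu(s)\,(z+c(s))(z'+c(s)), \tag{3.3}$$

where

$$p_\mu(s)=\prod_{b\text{ left of }s}\frac{a+\theta l+\theta}{a+\theta l+\theta+1}\ \prod_{b\text{ above }s}\frac{a+\theta l+1}{a+\theta l+\theta+1}. \tag{3.4}$$

As before, put $S_\mu(z,z')=\sum_s p_\mu(s)(z+c(s))(z'+c(s))$.

**Proposition 3.2.** $S_\mu(z,z')=zz'+\theta n$.

*Proof.* We use the same induction and the same two bijections $s\mapsto\bar s$ as in Proposition 2.2. The two values of $z$ are now $\theta\ell$ and $-m$. They are distinct, and they annihilate the terms of the unmatched boxes $(\ell+1,1)$ and $(1,m+1)$, respectively. Let $s=(i,j)$.

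*The value $z=\theta\ell$.* Delete the first column, so that $c(\bar s)=c(s)-1$. The box $(i,1)$ lies to the left of $s$ and has $a=j-2$, $l=\ell-i$. By (3.4),

$$\frac{p_\mu(s)}{p_{\bar\mu}(\bar s)}=\frac{j-2+\theta(\ell-i+1)}{j-1+\theta(\ell-i+1)}=\frac{\theta\ell+c(\bar s)}{\theta\ell+c(s)}.$$

Hence

$$S_\mu(\theta\ell,z')=S_{\bar\mu}(\theta\ell,z'+1)=\theta\ell(z'+1)+\theta(n-\ell)=\theta\ell z'+\theta n.$$

*The value $z=-m$.* Delete the first row, so that $c(\bar s)=c(s)+\theta$. The box $(1,j)$ lies above $s$ and has $a=m-j$, $l=i-2$. By (3.4),

$$\frac{p_\mu(s)}{p_{\bar\mu}(\bar s)}=\frac{m-j+1+\theta(i-2)}{m-j+1+\theta(i-1)}=\frac{m-c(\bar s)}{m-c(s)}.$$

Hence

$$S_\mu(-m,z')=S_{\bar\mu}(-m,z'-\theta)=-m(z'-\theta)+\theta(n-m)=-mz'+\theta n.\qquad∎$$

*Proof of Theorem 3.1.* Formula (3.3) and Proposition 3.2 give (1.2).

Let $(z,z')=(\theta k,-m)$ with $k,m$ positive integers. Then $t=-km$, and the boxes $(k+1,1)$ and $(1,m+1)$ contribute zero factors to (3.2). So $F_{zz'}$ terminates at $(m^k)$, and Proposition 1.2 applies. ∎

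**Remark 3.3.** The proof of Proposition 1.2 shows that $P^*_\mu(m^k)=(-1)^nF_{\theta k,-m}(\mu)$. Thus the evaluation at a rectangle, which is the starting point in [BO], comes out here as a consequence.

## §4. The Kingman graph

Let $\ell$ be the number of parts of $\mu$, and $r_k(\mu)$ the number of parts equal to $k\ge1$. The Kingman graph $\mathbb K$ is the Young graph with $\varkappa(\mu,\lambda)=r_k(\lambda)$, where $k$ is the length of the row of $\lambda$ containing the new box.

Both $A$ and $A^*$ are the algebra $\Lambda$ of symmetric functions, and the $\mathcal P_\mu$ are the monomial functions $m_\mu$. Replacing each power $x^k$ in $m_\mu$ by $x(x-1)\cdots(x-k+1)$ gives the interpolation polynomial $m^*_\mu$ [Ke1]. Its value at a partition $\nu$ is a sum of nonnegative terms, and is nonzero exactly when $\mu\subseteq\nu$. This gives (1.1).

**Theorem 4.1.** *For $t,\alpha\in\mathbb C$ put*

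$$F_{t,\alpha}(\mu)=\frac{t(t+\alpha)\cdots(t+(\ell-1)\alpha)}{r_1(\mu)!\,r_2(\mu)!\cdots}\ \prod_{i=1}^{\ell}(1-\alpha)_{\mu_i-1}. \tag{4.1}$$

*If $t\ne-1,-2,\dots$, then $\varphi_{t,\alpha}(\mu)=F_{t,\alpha}(\mu)/(t)_n$ is harmonic on $\mathbb K$, the common factor $t$ being cancelled when $\mu\neq\varnothing$. For all $t,\alpha$, the functional $m^*_\mu\mapsto(-1)^nF_{t,\alpha}(\mu)$ on $\Lambda$ is multiplicative.*

This is formula (4.3) of [BO] with the factors collected by rows. The first claim is Pitman's [Pi] and needs no induction.

*Proof.* If $\lambda$ is obtained by increasing a part $k$ of $\mu$, then

$$\varkappa(\mu,\lambda)F_{t,\alpha}(\lambda)=r_k(\mu)(k-\alpha)F_{t,\alpha}(\mu).$$

If $\lambda$ is obtained by adding a part $1$, the factor on the right is $t+\ell\alpha$ instead of $r_k(\mu)(k-\alpha)$. These factors add up to $(n-\ell\alpha)+(t+\ell\alpha)=t+n$, which is (1.2). Harmonicity at $t=0$ follows by continuity.

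Let $(t,\alpha)=(-km,m)$ with $k,m$ positive integers. Then (4.1) vanishes if $\ell>k$ or $\mu_1>m$, so $F_{t,\alpha}$ terminates at $(m^k)$. These parameters are Zariski dense, and Proposition 1.2 applies. ∎

## §5. The Schur graph

The Schur graph $\mathbb S$ is the subgraph of $\mathbb Y$ formed by the strict partitions, with $\varkappa\equiv1$. Both $A$ and $A^*$ are the algebra $\Gamma$ generated by the odd power sums, and the $\mathcal P_\mu$ are Schur's $P$ functions [M, III.8]. The $\mathcal P^*_\mu$ are the factorial $P$ functions $P^*_\mu$. They have highest terms $P_\mu$ and satisfy (1.1) by [I, Corollary 1.4 and Theorem 1.5].

Put $\gamma(x)=x(x+1)/2$, and let $\ell$ again be the number of parts of $\mu$.

**Theorem 5.1.** *For $t\in\mathbb C$ put*

$$F_t(\mu)=\frac{2^{\,n-\ell}}{\mu_1!\cdots\mu_\ell!}\ \prod_{1\le i<j\le\ell}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\ \prod_{i=1}^{\ell}\prod_{x=0}^{\mu_i-1}(t+\gamma(x)). \tag{5.1}$$

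*If $t\ne0,-1,-2,\dots$, then $\varphi_t(\mu)=F_t(\mu)/(t)_n$ is harmonic on $\mathbb S$, and it is positive when $t>0$. For all $t$, the functional $P^*_\mu\mapsto(-1)^nF_t(\mu)$ on $\Gamma$ is multiplicative.*

This is formula (5.6) of [BO]. The first claim is Borodin's [B]. Kerov's interlacing coordinates were adapted to this graph by Petrov [Pe1], [Pe2].

Regard a strict partition as the set of its parts. The edges going up from $\mu$ are indexed by

$$X(\mu)=\{x\in\mu\cup\{0\}:\ x+1\notin\mu\}.$$

The upper end $\lambda$ is obtained by replacing $x$ with $x+1$, where $x=0$ means adding a part $1$. From (5.1),

$$F_t(\lambda)=F_t(\mu)\,p_\mu(x)\,(t+\gamma(x)), \tag{5.2}$$

where

$$p_\mu(x)=\varepsilon(x)\prod_{m\in\mu\setminus\{x\}}\frac{(m-x-1)(m+x)}{(m+x+1)(m-x)}
=\varepsilon(x)\prod_{m\in\mu\setminus\{x\}}\frac{\gamma(x)-\gamma(m-1)}{\gamma(x)-\gamma(m)}. \tag{5.3}$$

Here $\varepsilon(0)=1$ and $\varepsilon(x)=2/(x+1)$ for $x\ge1$. Put $S_\mu(t)=\sum_{x\in X(\mu)}p_\mu(x)(t+\gamma(x))$.

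**Proposition 5.2.** $S_\mu(t)=t+n$.

*Proof.* We use induction on the number of parts. We have $S_\varnothing(t)=t$ and

$$S_{(m)}(t)=\frac{2}{m+1}\,(t+\gamma(m))+\frac{m-1}{m+1}\,t=t+m.$$

Let $\mu$ have at least two parts. Choose any part $m$ and put $\bar\mu=\mu\setminus\{m\}$. Then $X(\mu)\setminus\{m\}=X(\bar\mu)\setminus\{m-1\}$, and for $x$ in this set (5.3) gives

$$p_\mu(x)\,(\gamma(x)-\gamma(m))=p_{\bar\mu}(x)\,(\gamma(x)-\gamma(m-1)).$$

The possible remaining terms, $x=m$ on the left and $x=m-1$ on the right, are zero. Summing, we obtain

$$S_\mu(-\gamma(m))=S_{\bar\mu}(-\gamma(m-1))=-\gamma(m-1)+(n-m)=-\gamma(m)+n.$$

Two different parts give two different values of $t$ at which $S_\mu(t)=t+n$. Both sides have degree at most one, so they coincide. ∎

*Proof of Theorem 5.1.* Formula (5.2) and Proposition 5.2 give (1.2). Positivity for $t>0$ is clear from (5.1).

Let $t=-\gamma(k)$ with $k$ a positive integer. Then $F_t(\mu)=0$ unless all parts of $\mu$ are at most $k$. Such a strict partition has size at most $\gamma(k)$, with equality only for the staircase $(k,k-1,\dots,1)$. So $F_t$ terminates at this staircase. There are infinitely many such $t$, and Proposition 1.2 applies. ∎
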